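\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\pa}{\partial}
\newcommand{\cH}{\mathcal H}
\newcommand{\sG}{\mathscr G}
\newcommand{\sI}{\mathscr I}
\newcommand{\sA}{\mathscr A}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\av}{\operatorname{av}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title[Integration of the additional symmetries]{The Integration of the Additional Symmetries for the BTL and CTL Hierarchies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which additional symmetries of the Toda lattice hierarchies of B type and C type integrate to flows on the solutions given by the smooth restricted orthogonal and symplectic groups, and we classify the maximal Lie subalgebras consisting of such symmetries. Every additional symmetry is a sum of three complete ones. The complete flows carry any solution of this class to one that agrees with a prescribed formal Lax operator to any finite order.
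\end{abstract}
\maketitle

\section{Introduction}
The Toda lattice (TL) hierarchy of Ueno and Takasaki \cite{UT} has an orthogonal and a symplectic reduction, called the BTL and CTL hierarchies. Cheng, Tian and He \cite{CTH} constructed their additional symmetries and showed that these form the Lie algebras $w_\infty^B\times w_\infty^B$ and $w_\infty^C\times w_\infty^C$. That result concerns formal vector fields. This paper is about the flows of these fields: whether they exist, and how far they move a solution.

The additional symmetries of Orlov and Schulman \cite{OS} are built from the Lax operator $L$ and a conjugate operator $M$. The Adler-Shiota-van Moerbeke formula \cite{ASM} transfers them to the $\tau$ function. For the TL hierarchy they can also be read as infinitesimal left and right multiplications of the matrix in a factorization problem \cite{NTT}. In types B and C, later work has added the squared eigenfunction symmetries \cite{CH}, the quantum torus symmetries \cite{WL}, and the actions on the $\tau$ functions of the two-component BKP and the CKP hierarchies \cite{Wu,CW}. See \cite{FGW,GWZC} for recent results on related hierarchies. Finite flows are known for generators of order at most one in $M$ \cite{SW,PS,GO,OW}, and special generators such as the diagonal ones have been exponentiated on formal series \cite{OSch}. We know of no criterion for a general generator, even for the TL hierarchy.

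We give such a criterion for every element of $w_\infty^B\times w_\infty^B$ and $w_\infty^C\times w_\infty^C$, on a smooth version of the Segal-Wilson class of solutions. Write a generator as $iH$, where $H$ is a differential operator of order $m$ on the circle. For $m\geq2$ the flow exists exactly when $m$ is odd, the leading coefficient of $H$ is real without zeros, and $(m-1)/2$ Gelfand-Dickey Hamiltonians of $H$ itself are real. It then exists for all time. Otherwise there is no integral curve through any solution of the class. We also prove three results on the complete symmetries. A Lie algebra of complete generators is abelian as soon as it contains one of order greater than one. Every additional symmetry is nevertheless a sum of three complete ones, and two do not suffice. Finally, each orbit of the complete flows realizes every finite jet of Lax operators.

The analytic tools come from earlier work. The normal form of an elliptic operator on the circle goes back to Rozenblum \cite{Roz}. Integral conditions of Mizohata type for the well-posedness of linear dispersive equations appear in \cite{Chi,Miz,TT,Kim}. The growth of frequency near a zero of the leading coefficient is the mechanism studied in \cite{CG,JO}. We prove the statements that we need in full.

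The plan is as follows. Section 2 recalls the two hierarchies and introduces the class of solutions. Section 3 contains the four results for the BTL hierarchy, and Section 4 those for the CTL hierarchy. Conclusions and discussions are in Section 5.

\section{The BTL and CTL Hierarchies}
Matrices are indexed by $\mathbb Z$. Put
$$\Lambda=(\delta_{j-i,1}),\quad D=\mathrm{diag}(n),\quad J=((-1)^i\delta_{i+j,0}),\quad K=\Lambda J .$$
Let $Q=J$ for BTL and $Q=K$ for CTL, and set $X^\sharp=Q^{-1}X^TQ$. This anti-involution preserves upper and lower triangularity, and
$$\Lambda^\sharp=-\Lambda,\qquad D^\sharp=-D\ \ (\text{BTL}),\qquad D^\sharp=-D-1\ \ (\text{CTL}).$$

The wave operators are a lower unitriangular matrix $S_1$ and an invertible upper triangular matrix $S_2$, with $S_\alpha^\sharp=S_\alpha^{-1}$. They depend on $x=(x_1,x_3,\dots)$ and $y=(y_1,y_3,\dots)$. The Lax operators are $L_1=S_1\Lambda S_1^{-1}$ and $L_2=S_2\Lambda^{-1}S_2^{-1}$. For a derivation $\pa$, the matrix
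$$\omega(\pa)=(\pa S_2)S_2^{-1}-(\pa S_1)S_1^{-1}$$
determines $\pa S_1$ and $\pa S_2$ through its strictly lower and its upper part. The hierarchy \cite{UT} is
\begin{equation}\label{sato}
\omega(\pa_{x_k})=L_1^k,\qquad \omega(\pa_{y_k})=-L_2^k,\qquad k=1,3,5,\dots
\end{equation}

Let $\sA$ be the algebra generated by $\Lambda^{\pm1}$ and $D$, and let $w_\infty=\{A\in\sA:A^\sharp=-A\}$. This is $w^B_\infty$ or $w^C_\infty$ according to the choice of $Q$. Put $\xi(x,\Lambda)=\sum x_k\Lambda^k$, $W_1=S_1e^{\xi(x,\Lambda)}$ and $W_2=S_2e^{\xi(y,\Lambda^{-1})}$. Whenever the times are given numerical values, only finitely many are nonzero. Then
$$A_x=e^{\xi(x,\Lambda)}Ae^{-\xi(x,\Lambda)},\qquad B_y=e^{\xi(y,\Lambda^{-1})}Be^{-\xi(y,\Lambda^{-1})}$$
lie in $\sA$ for $A,B\in w_\infty$. The additional symmetry $\pa_{A,B}$ is defined by
\begin{equation}\label{add}
\omega(\pa_{A,B})=W_1AW_1^{-1}-W_2BW_2^{-1}:=S_1A_xS_1^{-1}-S_2B_yS_2^{-1}.
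\end{equation}

\noindent\textbf{Remark 1}: Let $\varepsilon=D\Lambda^{-1}$ and $\varepsilon^*=-Q\varepsilon Q^{-1}$. The symmetry $\pa_{x^*_{m,l}}$ of \cite{CTH} is $\pa_{X-X^\sharp,0}$ with $X=\varepsilon^m\Lambda^l$, and $\pa_{y^*_{m,l}}$ is $\pa_{0,X-X^\sharp}$ with $X=\varepsilon^{*m}\Lambda^{-l}$. These span all the $\pa_{A,B}$. In \cite{CTH} the operator $-J\varepsilon J^{-1}=-D\Lambda$ is used as $\varepsilon^*$ in both types. For CTL it has to be replaced as above, because there $(D\Lambda)^\sharp=(D+2)\Lambda$.

\medskip
We identify a column $(v_n)$ with $\sum v_ne^{in\theta}$. Then $\Lambda=e^{-i\theta}$ and $D=-i\pa_\theta$, so $\sA$ consists of the differential operators with trigonometric polynomial coefficients. For a function $b$ we have $b^\sharp(\theta)=b(\theta+\pi)$. For $s\in\mathbb Z$ let $\cH^s$ be the Sobolev space with norm $\|v\|_s^2=\sum(1+n^2)^s|v_n|^2$, and put $\cH^\infty=\bigcap\cH^s$, $\cH^{-\infty}=\bigcup\cH^s$. From now on $*$ denotes the adjoint for the scalar product $\langle\ ,\ \rangle$ of $\cH^0$. An operator is \emph{smoothing} if it is bounded from every $\cH^s$ to every $\cH^{s'}$.

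Let $P_n$ be the projection onto the indices less than $n$. The \emph{smooth restricted group} is
$$\sG=\{U:\ U\text{ is bounded on every }\cH^s,\ \ U^\sharp=U^{-1},\ \ [P_0,U]\text{ is smoothing}\};$$
compare \cite{PS}. It contains $e^{\xi(x,\Lambda)}$ and $e^{\xi(y,\Lambda^{-1})}$. For $Y\in\sG$ let $Y_n=P_nYP_n$, acting on $P_n\cH^0$. We call $Y$ \emph{regular} if all the $Y_n$ are invertible.

\begin{lemma}\label{fact}
Let $Y\in\sG$.
\begin{enumerate}
\item[(i)] $Y_n$ is Fredholm of index zero. If it is invertible, then its inverse is bounded on every $P_n\cH^s$.
\item[(ii)] If $Y$ is regular, there is a unique lower unitriangular $S_1$ with rows in $\cH^0$ such that $S_2=S_1Y$ is upper triangular. The rows of $S_\alpha$ and the columns of $S_\alpha^{-1}$ lie in $\cH^\infty$. Moreover $YS_2^{-1}=S_1^{-1}$ and $S_\alpha^\sharp=S_\alpha^{-1}$.
\item[(iii)] In this case $S_1$ is injective on $\cH^{-\infty}$, and the columns of $S_2^{-1}$ span a dense subspace of $\cH^\infty$.
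\end{enumerate}
\end{lemma}
\begin{proof}
(i) Put $X=(Y^{-1})_n$. Then $XY_n=1-R_1$ and $Y_nX=1-R_2$ with $R_1,R_2$ smoothing. So $Y_n$ is Fredholm, its index $d$ does not depend on $n$, and $X$ has index $-d$. The complementary corner $(1-P_n)Y(1-P_n)$ also has index $-d$, since $Y$ is invertible. As $Y^{-1}=Y^\sharp$, the operator $X$ is the reflected transpose of such a corner, and so has index $d$. Hence $d=0$. The second claim follows from $Y_n^{-1}=X+R_1X+R_1Y_n^{-1}R_2$.

(ii) Let $e_n$ be the standard columns. The $n$-th row of $S_1$ is forced to be
\begin{equation}\label{row}
s_n=e_n^T-e_n^TYP_nY_n^{-1}P_n .
\end{equation}
Let $T_2$ be the upper triangular matrix with columns $r_j=Y_{j+1}^{-1}e_j$. By (i), $s_n$ and $r_j$ lie in $\cH^\infty$. The matrix $T_1=YT_2$ is lower unitriangular. So $S_1T_1=S_2T_2$ is both lower unitriangular and upper triangular, which gives $T_\alpha=S_\alpha^{-1}$. Applying $\sharp$ to $T_1=YT_2$ gives $T_1^\sharp Y=T_2^\sharp$, and uniqueness yields $T_\alpha^\sharp=S_\alpha$.

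(iii) Suppose $S_1v=0$ and put $z_n=Y_n^{-1}P_nv$. Since $s_nY_{n+1}=(S_2)_{nn}e_n^T$, the $n$-th component of $z_{n+1}$ is $s_nv/(S_2)_{nn}=0$. Hence $z_{n+1}=z_n$ for all $n$. This common vector lies in the range of every $P_n$, so it is zero, and $v=0$.

If $u\in\cH^{-\infty}$ annihilates the columns of $S_1^{-1}=S_1^\sharp$, then $S_1Qu=0$, so $u=0$. By the Hahn-Banach theorem these columns span a dense subspace of $\cH^\infty$. So do the columns of $S_2^{-1}=Y^{-1}S_1^{-1}$.
\end{proof}

A path $U(t)$ in $\sG$, defined on an open real interval, is \emph{admissible} if
\begin{itemize}
\item it is locally bounded in the operator norm of every $\cH^s$;
\item $U(t)v$ is differentiable in $\cH^\infty$ for every $v\in\cH^\infty$;
\item $[P_0,U(t)]$ is continuous in the operator norm of $\cH^0$.
\end{itemize}
Then $U^{-1}=U^\sharp$ is locally bounded too, and $U^{\pm1}$ and their transposes are strongly continuous. It follows that every $[P_n,U(t)]$ is norm continuous, and that products and inverses of admissible paths are admissible. By the Banach-Steinhaus theorem $\dot U(t)$ is a continuous operator on $\cH^\infty$.

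\begin{lemma}\label{var}
Let $Y(t)$ be admissible and let $Y=Y(t_0)$ be regular. Each entry of $S_1$ and $S_2$ is defined near $t_0$ by (\ref{row}) and is differentiable at $t_0$, where
$$\omega(\pa_t)=S_1\dot YS_2^{-1}.$$
\end{lemma}
\begin{proof}
For fixed $n$, the inverses $Y_n(t)^{-1}$ exist and are uniformly bounded near $t_0$. Otherwise, since the index is zero, there are $t_k\to t_0$ and unit vectors $v_k\in P_n\cH^0$ with $Y_n(t_k)v_k\to0$. We may assume that $v_k\to v$ weakly. The operators $(1-P_n)Y(t_k)P_n$ converge in norm to a compact operator. So $Y(t_k)v_k$ converges in norm, and hence so does $v_k$. Then $\|v\|_0=1$ and $Y_nv=0$, a contradiction.

Thus the row $s_i(t)$ is bounded in $\cH^0$. With $\bar s_i(t)=s_i(t)Y(t)$, and with $s_i,\bar s_i,r_j$ taken at $t_0$, we have
$$s_i(t)\,(Y(t)-Y)\,r_j=(\bar s_i(t)-\bar s_i)\,r_j-(s_i(t)-s_i)\,Yr_j .$$
The right side is the $(i,j)$ entry of $(S_2(t)-S_2)S_2^{-1}-(S_1(t)-S_1)S_1^{-1}$. By triangularity, each entry of $s_i(t)-s_i$ and of $\bar s_i(t)-\bar s_i$ is a fixed finite linear combination of these quantities. The left side tends to zero, so $s_i(t)\to s_i$ weakly. Now divide by $t-t_0$ and pass to the limit.
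\end{proof}

To $U\in\sG$ we attach the wave operators of
\begin{equation}\label{Y}
Y=e^{\xi(x,\Lambda)}\,U\,e^{-\xi(y,\Lambda^{-1})}.
\end{equation}
An \emph{integral curve} of $\pa_{A,B}$ is an admissible path $U(t)$ whose wave operators satisfy (\ref{add}), with $\pa_{A,B}=\pa_t$, wherever $Y$ is regular. We call $\pa_{A,B}$ \emph{complete} if an integral curve defined on $\mathbb R$ passes through every $U\in\sG$. The next proposition is the analytic form of the formal description in \cite{UT,NTT}.

\begin{proposition}\label{lin}
Every $U\in\sG$ gives a solution of (\ref{sato}) whose entries are meromorphic in the times, and this solution determines $U$. An admissible path is an integral curve of $\pa_{A,B}$ if and only if
\begin{equation}\label{AUUB}
\dot U=AU-UB .
\end{equation}
\end{proposition}
\begin{proof}
We use \cite[Proposition 8.6]{SW} in the following form. Let $\mathcal W$ be a closed subspace of $L^2(S^1)=\cH_+\oplus\cH_-$ whose projection to the Hardy space $\cH_+$ is Fredholm of index zero and whose projection to $\cH_-$ is compact. Then $e^{x_1z}\mathcal W$ projects isomorphically onto $\cH_+$ for all $x_1$ outside a discrete set.

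Take $z=\Lambda$ and $\mathcal W=\Lambda^{n-1}UP_n\cH^0$. We find that $e^{x_1\Lambda}U$ is regular for all but countably many $x_1$. By the analytic Fredholm theorem, each $Y_n^{-1}$ is meromorphic in any finite set of times containing $x_1$. The regular points are dense by Baire's theorem. Since $\pa_{x_k}Y=\Lambda^kY$ and $\pa_{y_k}Y=-Y\Lambda^{-k}$, Lemma \ref{var} gives (\ref{sato}). The relation $S_1Y=S_2$ determines $Y$, by Lemma \ref{fact}(iii).

By Lemma \ref{var}, equation (\ref{add}) says that $S_1(\dot Y-A_xY+YB_y)S_2^{-1}=0$. By Lemma \ref{fact}(iii) this is equivalent to $\dot Y=A_xY-YB_y$, that is, to (\ref{AUUB}).
\end{proof}

\section{The Integration for the BTL Hierarchy}
In this section $Q=J$. We write a generator as
$$A=iH,\qquad H=\sum_{j=0}^mh_j(\theta)D^j,\qquad h_m\not\equiv0 .$$
The order $m$ is the degree in the Orlov-Schulman operator. Let $\av(b)=\frac1{2\pi}\int_0^{2\pi}b\,d\theta$. On formal pseudo-differential operators with smooth periodic coefficients, Adler's trace $\Tr\sum b_jD^j=\av(b_{-1})$ vanishes on commutators \cite{Adler}. If $h_m>0$, or if $m$ is odd and $h_m<0$, then $H^{1/m}$ denotes the formal root whose leading coefficient is the real root $h_m^{1/m}$ with the sign of $h_m$.

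Let $\sI$ consist of $0$ and of those $A=iH\in w_\infty$ that satisfy one of the following conditions:
\begin{enumerate}
\item[(I)] $m=0$;
\item[(II)] $m=1$ and $h_1$ is real;
\item[(III)] $m\geq3$ is odd, $h_m$ is real and has no zero, and
$$\Tr H^{k/m}\in\mathbb R\qquad\text{for }k=1,3,\dots,m-2 .$$
\end{enumerate}
The set $\sI$ is stable under multiplication by real numbers. We shall show that it describes the complete symmetries. We begin with a normal form in the manner of \cite{Roz}.

\begin{lemma}\label{normal}
Let $H\in\sA$ have order $m\geq2$, with $h_m>0$. Put
$$V=h_m^{1/m}D,\qquad \ell=\av(h_m^{-1/m}),\qquad \vartheta=\ell^{-1}\int_0^\theta h_m^{-1/m},$$
so that $Ve^{in\vartheta}=(n/\ell)e^{in\vartheta}$.
\begin{enumerate}
\item[(i)] There are constants $c_j$ and an invertible formal operator $\hat\Theta$ of order zero such that $\hat\Theta^{-1}H\hat\Theta=V^m+\sum_{j\geq1}c_jV^{m-j}$.
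\item[(ii)] Let $f(z)=z^m+c_1z^{m-1}+\dots+c_{m-1}z$. There are operators $\Theta^{\pm1}$ and $R$, bounded on every $\cH^s$, with $\Theta^{-1}H\Theta=f(V)+R$. Up to a compact operator, $\Theta$ is multiplication by a smooth function without zeros.
\item[(iii)] The polynomial $f$ is real if and only if $\av(h_{m-1}/h_m)$ and $\Tr H^{k/m}$, $1\le k\le m-2$, are real. This holds when $H^*=H$.
\end{enumerate}
\end{lemma}
\begin{proof}
Expand $H$ in powers of $V$. Suppose that the coefficients of $V^{m-1},\dots,V^{m-j+1}$ are already constant, and let $b_j$ be the next one. Conjugation by $\exp(a_jV^{1-j})$ adds $m(Va_j)V^{m-j}$ and terms of lower order. Let $c_j$ be the mean of $b_j$ with respect to $\vartheta$. Then $mVa_j=c_j-b_j$ has a smooth periodic solution $a_j$. The product of these exponentials proves (i).

For (ii), let $\Theta$ be the product of the first $m-1$ factors, where $V^{-1}$ is now the actual inverse on $e^{in\vartheta}$, $n\ne0$, and is zero on constants. The exponential series converge in the operator norm of every $\cH^s$. The formal rules of composition hold modulo operators of arbitrarily negative order. So the remainder $R$ has order zero, and $\Theta-e^{a_1}$ has order $-1$.

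For (iii), we have $b_1=h_m^{1/m-1}\big(h_{m-1}-\frac{m-1}2(Dh_m)\big)$, and therefore $c_1=\ell^{-1}\av(h_{m-1}/h_m)$. Since $\Tr V^j=\ell\,\delta_{j,-1}$, part (i) gives
$$\Tr H^{k/m}=\ell\Big(\frac km\,c_{k+1}+q_k(c_1,\dots,c_k)\Big),$$
where $q_k$ is a polynomial with rational coefficients. The equivalence follows by induction on $k$. Finally, $u=\Theta e^{in\vartheta}$ satisfies $\|(H-f(n/\ell))u\|_0\leq C\|u\|_0$. If $H^*=H$, then $\langle Hu,u\rangle$ is real. So $\im f(n/\ell)$ is bounded in $n$, and $f$ is real because $f(0)=0$.
\end{proof}

\begin{lemma}\label{parity}
Let $A=iH\in w_\infty^B$ have order $m\geq2$, with $h_m>0$. Then $m$ is odd, and $A\in\sI$ if and only if $f$ is real.
\end{lemma}
\begin{proof}
The leading term of $H^\sharp=-H$ gives $h_m(\theta+\pi)=(-1)^{m+1}h_m(\theta)$. So $m$ is odd and $h_m$ has period $\pi$. The next term gives $h_{m-1}(\theta)+h_{m-1}(\theta+\pi)=m(Dh_m)(\theta)$, whence $\av(h_{m-1}/h_m)=0$.

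The map $\sharp$ extends to formal operators, and $\Tr X^\sharp=-\Tr X$. Uniqueness of the root gives $(H^{1/m})^\sharp=-H^{1/m}$. So $\Tr H^{k/m}=0$ for even $k$, and Lemma \ref{normal}(iii) finishes the proof.
\end{proof}

\begin{proposition}\label{suff}
Every $A\in\sI$ generates an admissible one-parameter group $e^{tA}$ in $\sG$.
\end{proposition}
\begin{proof}
In cases (I) and (II), the method of characteristics solves $\dot v=Av$ by composition with a diffeomorphism and multiplication by a smooth function. In case (III) we may assume $h_m>0$, after changing the sign of $A$. Then $f$ is real, so $e^{itf(V)}$ is a strongly continuous group on every $\cH^s$. The Dyson series for the bounded perturbation $iR$, followed by conjugation with $\Theta$, gives the group generated by $A$.

In all cases we obtain a group $g(t)$ that is locally bounded on every $\cH^s$, with $\dot g=Ag=gA$ on $\cH^\infty$. Since $A^TQ+QA=0$, it preserves the form $u^TQv$, so $g^\sharp=g^{-1}$. Moreover
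\begin{equation}\label{duh}
[P_n,g(t)]=\int_0^tg(t-\sigma)[P_n,A]g(\sigma)\,d\sigma .
\end{equation}
The matrix $[P_n,A]$ has finitely many nonzero entries. Hence (\ref{duh}) is smoothing and norm continuous in $t$.
\end{proof}

For the converse, the two terms of (\ref{AUUB}) must be separated, because they can cancel. For example, $U=1$ is a fixed point of $\pa_{A,A}$ for every $A$. We therefore work with the equation satisfied by the quotient of two integral curves.

\begin{lemma}\label{nec}
Let $A=iH\in w_\infty^B$. Suppose that for every $Z_0\in\sG$ there is an admissible path $Z(t)$ with $\dot Z=[A,Z]$ and $Z(0)=Z_0$. Then $A\in\sI$.
\end{lemma}
\begin{proof}
We may assume $m\geq1$. The hypothesis also holds for $-A$, by reversing time.

Call two sequences $u_k,v_k\in\cH^\infty$ with $\|u_k\|_0=\|v_k\|_0=1$ \emph{matched} if, for some $c>1$ and $n_k\to+\infty$, their parts with indices outside $[n_k,cn_k]$ tend to zero in $\cH^0$. To verify this property we shall use nonstationary phase: if $a$ is smooth and $0<p_1<\phi'<p_2$ on its support, then the part of $ae^{i\nu\phi}$ outside $[p_1\nu,p_2\nu]$ tends to zero as $\nu\to\infty$.

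For matched sequences there is, after passing to a subsequence, an element $Z_0\in\sG$ with
\begin{equation}\label{couple}
\langle Z_0u_k,v_k\rangle\to1 .
\end{equation}
Indeed, make the intervals disjoint. On the $k$-th interval choose a unitary block that sends the normalized truncation of $u_k$ to that of $v_k$. On the reflected interval put the block prescribed by $Z_0^\sharp=Z_0^{-1}$, and elsewhere put the identity. This matrix commutes with $P_0$. It is bounded on every $\cH^s$ because $c$ is fixed.

Let $Z(t)$ be the corresponding path. It is bounded on $\cH^0$ and $\cH^1$ for $|t|\le\delta$, for some $\delta>0$. For smooth paths $u(t),v(t)$ in $\cH^\infty$,
\begin{equation}\label{pair}
\frac d{dt}\langle Zu,v\rangle=\langle Z(\dot u-iHu),v\rangle+\langle Zu,\dot v-iH^*v\rangle .
\end{equation}
Consequently there are no matched sequences and numbers $\mu_k,\mu_k'$ such that
\begin{equation}\label{quasi}
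\rho_k=|\im(\mu'_k-\mu_k)|\to\infty,\qquad
\|(H-\mu_k)u_k\|_0+\|(H^*-\overline{\mu_k'})v_k\|_0=o(\rho_k).
\end{equation}
For then the uniformly bounded functions $F_k(t)=\langle Z(t)u_k,v_k\rangle$ would satisfy $\dot F_k=i(\mu_k'-\mu_k)F_k+o(\rho_k)$. Integrating in the direction in which $e^{i(\mu_k'-\mu_k)t}$ grows, we would get $|F_k(0)|\leq Ce^{-\rho_k\delta}+o(1)$, contrary to (\ref{couple}).

\smallskip
\emph{Step 1: $h_m$ is real.} Suppose $\im h_m(\theta_0)\neq0$. For a bump function $\chi$, let $u_k$ and $v_k$ be the normalizations of
$$\chi(\sqrt k(\theta-\theta_0))e^{ik\theta}\quad\text{and}\quad\chi(\sqrt k(\theta-\theta_0))e^{2ik\theta}.$$
Their frequencies are spread over a width $O(\sqrt k)$, so they are matched. Take $\mu_k=h_m(\theta_0)k^m$ and $\mu_k'=2^m\mu_k$. The errors in (\ref{quasi}) are $O(k^{m-1/2})$, while $\rho_k$ is a positive multiple of $k^m$. This is impossible.

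\smallskip
\emph{Step 2: if $m\geq2$, then $h_m$ has no zero.} Otherwise take an open interval $\Gamma$ between two consecutive zeros. We may assume $h_m>0$ on $\Gamma$. The function $p=h_m^{-1/m}$ tends to infinity at both ends of $\Gamma$ and is monotone near them. Let $\phi'=p$. On $\Gamma$,
$$e^{-i\nu\phi}He^{i\nu\phi}=\nu^m+\nu^{m-1}E+O(\nu^{m-2}),\qquad E=\frac mpD+\text{(a function)},$$
and the same holds for $H^*$ with $E^*$. Write $E=E_0+i\eta(\theta)$, with $E_0$ symmetric and $\eta$ real. An \emph{$H$-packet} is a function
$$u(t)=e^{i\nu^mt+i\nu\phi}\,a(\nu^{m-1}t,\theta),\qquad \pa_\sigma a=iEa,\qquad \|a(0,\cdot)\|_0=1,$$
where $a(\sigma,\cdot)$ is smooth with compact support in $\Gamma$. An \emph{$H^*$-packet} is defined in the same way with $E^*$.

The equation for $a$ is a transport equation. It moves supports to the left, along the rays $d\theta/d\sigma=-m/p$. For a ray in $\Gamma$ from $\theta$ to $\theta'$, put
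$$\alpha=\exp\Big(-\int\eta\,d\sigma\Big),\qquad \beta=\frac{p(\theta')}{p(\theta)} .$$
Launch a packet near $\theta$ with $\nu=n/p(\theta)$, so that its initial frequency is close to $n$. If the ray has parameter length $\sigma$, the packet reaches its end at the time $t_*=\sigma p(\theta)^{m-1}n^{1-m}$.

For $s=0,\pm1$ we have $\|ae^{i\nu\phi}\|_s\leq\nu^s(\|p^sa\|_0+o(1))$; for $s=-1$ this follows by integration by parts. Also $\pa_\sigma\|a\|_0^2=\mp2\langle\eta a,a\rangle$ for the two kinds of packets. So an $H$-packet $u$ and an $H^*$-packet $v$ on this ray satisfy
\begin{equation}\label{size}
\|u(t_*)\|_s\leq2\alpha\,(n\beta)^s,\qquad \|v(t_*)\|_{-s}\leq2\alpha^{-1}(n\beta)^{-s}\qquad(s=0,1),
\end{equation}
provided that the initial supports are small and then $n$ is large. On $[0,t_*]$ we have $\|u\|_s=O(n^s)$, $\|v\|_{-s}=O(n^{-s})$ and
\begin{equation}\label{err}
\|\dot u-iHu\|_s=O(n^{m-2+s}),\qquad \|\dot v-iH^*v\|_{-s}=O(n^{m-2-s}).
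\end{equation}

Let $\epsilon>0$. Choose a first ray, with start $\theta_1$ and length $\sigma_1$, that ends so close to the left end of $\Gamma$ that $\beta_1>\epsilon^{-2}$. Start a second ray at a point $\theta_2$ near the right end, with length $\sigma_2=\sigma_1(p(\theta_1)/p(\theta_2))^{m-1}$. The two rays then have the same $t_*$. As $\theta_2$ approaches the right end, $\sigma_2$ tends to zero, and the speed $m/p$ is bounded. So the second ray can be kept in the region where $p$ is increasing, and then $\beta_2\leq1$. The product of the two numbers
$$\frac{\alpha_1}{\alpha_2}\qquad\text{and}\qquad\frac{\alpha_2\beta_2}{\alpha_1\beta_1}$$
is less than $\epsilon^2$, so one of them is less than $\epsilon$. In the first case put $u$ on ray 1 and $v$ on ray 2, and take $s=0$. In the second case put $u$ on ray 2 and $v$ on ray 1, and take $s=1$. In both cases (\ref{size}) gives
$$\|u(t_*)\|_s\,\|v(t_*)\|_{-s}\leq4\epsilon ,$$
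and (\ref{err}) gives
$$\int_0^{t_*}\big(\|\dot u-iHu\|_s\|v\|_{-s}+\|u\|_s\|\dot v-iH^*v\|_{-s}\big)dt=O(n^{-1}).$$

Now take $\epsilon=1/k$, and then take $n=n(k)\geq k$ so large that three quantities are below $1/k$: this integral, the time $t_*$, and the norms of the parts of $u(0),v(0)$ outside $[n/2,2n]$. The bound on $t_*$ uses $m\geq2$. The initial values $u_k,v_k$ are matched. But for every $Z_0\in\sG$, integration of (\ref{pair}) over $[0,t_*]$ gives $\langle Z_0u_k,v_k\rangle=O(1/k)$. This contradicts (\ref{couple}).

\smallskip
\emph{Step 3: the trace conditions.} Let $m\geq2$. We may now assume $h_m>0$ and apply Lemma \ref{normal}. Let $u_k$ and $v_k$ be the normalizations of
$$\Theta e^{ik\vartheta}\quad\text{and}\quad(\Theta^*)^{-1}\big(\vartheta'e^{2ik\vartheta}\big).$$
They are matched, because $\vartheta'>0$ and $\Theta$ is a multiplication operator up to a compact one. The function $\vartheta'e^{in\vartheta}$ is an eigenfunction of $V^*$ with eigenvalue $n/\ell$. So for $\mu_k=f(k/\ell)$ and $\mu_k'=f(2k/\ell)$ the errors in (\ref{quasi}) are bounded. If $f$ were not real, then $\rho_k\to\infty$, since $f$ has no constant term. Thus $f$ is real, and $A\in\sI$ by Lemma \ref{parity}.
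\end{proof}

We can now state the criterion.

\begin{theorem}\label{main}
For $A,B\in w_\infty^B$ the following are equivalent:
\begin{enumerate}
\item[(a)] an integral curve of $\pa_{A,B}$ passes through every $U\in\sG$;
\item[(b)] $\pa_{A,B}$ is complete;
\item[(c)] $A\in\sI$ and $B\in\sI$.
\end{enumerate}
In this case the integral curve through $U$ is unique and equals $e^{tA}Ue^{-tB}$. If exactly one of $A,B$ lies in $\sI$, then $\pa_{A,B}$ has no integral curve at all. This applies in particular to $\pa_{A,0}$ and $\pa_{0,A}$ for $A\notin\sI$.
\end{theorem}
\begin{proof}
Propositions \ref{lin} and \ref{suff} show that (c) implies (b). Uniqueness holds because $e^{-tA}U(t)e^{tB}$ has zero derivative. Clearly (b) implies (a).

Assume (a), and let $U_1(t)$ and $U_2(t)$ be integral curves with $U_1(0)=1$ and $U_2(0)=Z_0$. By (\ref{AUUB}), $U_2U_1^{-1}$ solves $\dot Z=[A,Z]$, and $U_1^{-1}U_2$ solves $\dot Z=[B,Z]$. Lemma \ref{nec} gives (c).

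Finally, let $U(t)$ be a single integral curve, defined near $t=0$. If $B\in\sI$, then $g=U(t)e^{tB}U(0)^{-1}$ satisfies $\dot g=Ag$ and $g(0)=1$. So $gZ_0g^{-1}$ solves $\dot Z=[A,Z]$ for every $Z_0$, and $A\in\sI$. If $A\in\sI$, the same argument with $g=U(t)^{-1}e^{tA}U(0)$ gives $B\in\sI$.
\end{proof}

\noindent\textbf{Remark 2}: No generator of positive even order has a flow. In odd order, $H$ need not be symmetric. For
$$H=D^3+D(a\Lambda+b\Lambda^{-1})D+cD,\qquad a,b,c\in\mathbb C,$$
we have $\Tr H^{1/3}=(3c-2ab)/9$. So the flow of $iH$ exists exactly when $3c-2ab$ is real.

\medskip
\noindent\textbf{Remark 3}: Along a complete flow the wave operators may pass through poles. They do not if $U$ is positive definite, $B=-A^*$ and $y=-\bar x$. In that case (\ref{Y}) has the form $gUg^*$, so it is regular for all $t$ and $x$.

\medskip
We turn to the algebraic structure of $\sI$. Let $\mathfrak v$ be the set of elements of $\sI$ of order at most one. It is a real Lie algebra of Virasoro-Heisenberg type, without center. For $A\in\sI$ of order at least three, put $\mathfrak z(A)=\{B\in\sI:[A,B]=0\}$.

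\begin{theorem}\label{sub}
The maximal real Lie subalgebras contained in $\sI$ are $\mathfrak v$ and the $\mathfrak z(A)$, and every $\mathfrak z(A)$ is abelian. The maximal real Lie algebras of complete symmetries in $w_\infty^B\times w_\infty^B$ are the products of two of these.
\end{theorem}
\begin{proof}
Let $A=iH\in\sI$ have order $m\geq3$, with $h_m>0$, and let $B\in w^B_\infty$. Write $\hat\Theta^{-1}B\hat\Theta=\sum b_jV^j$. Suppose that some $b_j$ is not constant, and take the largest such $j$. By Lemma \ref{normal}(i) and induction, $(\operatorname{ad}A)^rB$ has the leading term
$$(im)^r(V^rb_j)\,V^{j+r(m-1)},\qquad r\geq1 .$$
The function $V^rb_j$ is not identically zero and has mean zero with respect to $\vartheta$. So no constant multiple of it is real without zeros. Hence $[A,B]\neq0$, and $(\operatorname{ad}A)^rB\notin\sI$ for large $r$.

It follows that a Lie subalgebra in $\sI$ that contains $A$ lies in $\mathfrak z(A)$. It also follows, as in Schur's classical argument, that the elements of $\mathfrak z(A)$ have constant $b_j$ and so commute with each other. For $B_1,B_2\in\mathfrak z(A)$, the operator $e^{-tB_1}B_2e^{tB_1}$ has zero derivative. Therefore $e^{tB_1}e^{tB_2}$ is an integral curve of $\pa_{B_1+B_2,0}$, and $B_1+B_2\in\sI$ by Theorem \ref{main}. Thus $\mathfrak z(A)$ is an abelian real Lie algebra, and it is maximal.

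Every other Lie subalgebra in $\sI$ lies in $\mathfrak v$. The algebra $\mathfrak v$ contains $iD$ and $\Lambda$, so it is not abelian, and hence it is maximal. The last statement follows by projecting to the two factors.
\end{proof}

Although $\sI$ is not a vector space, its real span is all of $w_\infty^B$. The question of decomposing a vector field into complete ones is borrowed from Anders\'en-Lempert theory \cite{AL}.

\begin{theorem}\label{three}
Every additional symmetry of the BTL hierarchy is a sum of three complete ones. The symmetry $\pa_{D,0}$ is not a sum of two.
\end{theorem}
\begin{proof}
It suffices to treat one factor. Let $iH\in w_\infty^B$, and let $d$ bound the absolute values of the frequencies in the coefficients of $H$. Choose an odd number $m=2q+1\geq3$ larger than the order of $H$, and an odd number $N>md$. Put
$$X=D^q\Lambda^ND^q+\sum_{r=0}^{q-1}\gamma_rD^{q-r}\Lambda^{-N}D^{q-r},\qquad H_\pm=D^m+\tfrac12H\pm X .$$
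Then $H_\pm\in w_\infty^B$, and $H=H_++H_--2D^m$ with $-2iD^m\in\sI$. We choose the constants $\gamma_r$ so that $iH_\pm\in\sI$.

For a monic operator $\sum h_jD^j$ of order $m$, give $h_{m-j}$ the weight $j$ and a derivative the weight $1$. The coefficient of $D^{-1}$ in its power $k/m$ is a differential polynomial of weight $k+1$. For $k\leq m-2$ each monomial has fewer than $m$ factors. By the choice of $N$, a term can contribute to $\Tr H_\pm^{k/m}$ only if it contains $\Lambda^N$ and $\Lambda^{-N}$ equally often. So the trace is the same for both signs.

Let $k=2r+1$. The constant $\gamma_j$ occurs only in coefficients of weight at least $2j+1$, and it must be accompanied by a factor containing $\Lambda^N$, of weight at least $1$. So the trace does not involve $\gamma_j$ for $j>r$. It involves $\gamma_r$ only through the monomial $h_{m-1}h_{m-1-2r}$. The coefficients of monomials without derivatives are those of the ordinary binomial expansion. Therefore
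$$\Tr H_\pm^{k/m}=\frac km\Big(\frac km-1\Big)\gamma_r+\text{(a polynomial in }\gamma_0,\dots,\gamma_{r-1}).$$
We can thus choose $\gamma_0,\dots,\gamma_{q-1}$ successively so that all the traces in (III) vanish.

If $D$ were a sum of two elements of $\sI$, we could write $iD=H_1-H_0$ with $iH_0,iH_1\in\sI$. Conditions (I) and (II) exclude order at most one. So $H_0$ and $H_1$ have the same order $m\geq3$ and the same leading coefficient $h_m$. With $H_\sigma=H_0+i\sigma D$,
$$\frac d{d\sigma}\Tr H_\sigma^{(m-2)/m}=\frac{m-2}m\Tr\big(H_\sigma^{-2/m}\,iD\big)=i\,\frac{m-2}m\av\big(|h_m|^{-2/m}\big).$$
This is a nonzero imaginary constant, so $H_0$ and $H_1$ cannot both satisfy (III).
\end{proof}

Our last result concerns the orbits. A \emph{formal solution} is a pair of wave operators satisfying (\ref{sato}) whose entries are formal power series in the times; no growth condition is imposed. For any BTL solution the constraint gives $(S_2)_{nn}(S_2)_{-n,-n}=1$. So $(S_2)_{00}=\pm1$ is a constant, which we call the \emph{sign} of the solution. Replacing $S_2$ by $-S_2$ changes the sign and does not change the Lax operators.

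\begin{theorem}\label{trans}
Let $U\in\sG$, let $(S_1',S_2')$ be a formal solution with the same sign, and let $r\geq1$. There are $A_1,\dots,A_q\in\sI$ such that the solution given by $e^{A_1}\cdots e^{A_q}U$ has the following property. Its entries $(S_\alpha)_{ij}$ with $|i|,|j|\leq r$ are holomorphic at $x=y=0$, and they agree with $(S'_\alpha)_{ij}$ up to degree $r$ in the variables $x_k,y_k$, $k\leq r$.

In particular, every finite jet of finitely many entries of the Lax operators of any formal solution occurs on the orbit of $U$.
\end{theorem}
\begin{proof}
Since $x_1\Lambda\in\sI$, we may assume that $U$ is regular. By (\ref{sato}), each derivative of an entry of $S_\alpha$ is a universal polynomial in finitely many entries of $S_1,S_2$ and inverses of diagonal entries of $S_2$. So it suffices to make the wave operators holomorphic and equal to $S'_\alpha$ at $x=y=0$ on a large window $\Omega\times\Omega$, where $\Omega=\{-\rho,\dots,\rho\}$.

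Split the indices into the part $<$ below $\Omega$, the set $\Omega$, and the part above $\Omega$. Consider the Schur complement
$$\Phi(U)=U_{\Omega\Omega}-U_{\Omega<}\,U_{<<}^{-1}\,U_{<\Omega}.$$
Given that $U_{<<}$ is invertible, the corners $U_{n+1}$, $n\in\Omega$, are all invertible exactly when the leading principal minors of $\Phi(U)$ are nonzero. In that case (\ref{row}) gives the Gauss decomposition $\Phi(U)=(S_1)_{\Omega\Omega}^{-1}(S_2)_{\Omega\Omega}$. Our task is therefore to reach the value $\Phi'=(S'_1)_{\Omega\Omega}^{-1}(S'_2)_{\Omega\Omega}$, taken at $x=y=0$.

Both $\Phi(U)$ and $\Phi'$ satisfy $\Phi^\sharp=\Phi^{-1}$, and their determinants equal the common sign. So $\Phi'\Phi(U)^{-1}$ lies in the connected group $G=SO(2\rho+1,\mathbb C)$ of the form $J_{\Omega\Omega}$. If $g\in\sG$ and $g^{-1}$ are block lower triangular for our splitting, then
$$\Phi(gU)=g_{\Omega\Omega}\,\Phi(U).$$
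It remains to show that the middle blocks of such groups $e^{tA}$, $A\in\sI$, generate $G$.

Let $\mathfrak g$ be the Lie algebra of $G$, and let $\mathfrak k$ be its compact form of anti-Hermitian matrices. Take $X\in\mathfrak k$. By Lagrange interpolation there is $A'=\sum_{|k|<|\Omega|}p_k(D)\Lambda^k\in\sA$ whose $(i,j)$ entry is $X_{ij}$ if both indices lie in $\Omega$, and $0$ if exactly one does. Then $A'$ is block diagonal. For large $N$ put
\begin{equation}\label{interp}
A=\tfrac14\big(A'-A'^\sharp-A'^*+A'^{\sharp*}\big)+iD\prod_{j\in\Omega}(D-j)^{2N}.
\end{equation}
This element of $w_\infty^B$ is block diagonal with middle block $X$. The operator $A/i$ is symmetric and monic of odd order at least three. So $A\in\sI$ by Lemmas \ref{normal}(iii) and \ref{parity}. By (\ref{duh}), $e^{tA}$ is block diagonal, and its middle block is $e^{tX}$.

Also $\Lambda^{-1}\in\sI$, and $e^{t\Lambda^{-1}}$ is lower triangular. Its middle block is generated by a nonzero nilpotent element of $\mathfrak g$, which is not in $\mathfrak k$. Since $\mathfrak k$ is simple, it acts irreducibly on $\mathfrak g/\mathfrak k\cong i\mathfrak k$, so it is a maximal real subalgebra. Our generators therefore generate $\mathfrak g$ as a real Lie algebra, and their one-parameter groups generate $G$.
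\end{proof}

\section{The Integration for the CTL Hierarchy}
Now let $Q=K$. The group $\sG$ is the symplectic one, and Section 2 applies as it stands. Define $\sI^C\subset w_\infty^C$ by the conditions (I)--(III), and write $\sI^B$ for the set of Section 3. The two sets are related by a shift of $D$, as are the algebras themselves \cite{KWY}.

\begin{lemma}\label{shift}
The automorphism $\iota$ of $\sA$ with $\iota(\Lambda)=\Lambda$ and $\iota(D)=D+\frac12$ maps $w_\infty^B$ onto $w_\infty^C$ and $\sI^B$ onto $\sI^C$. Lemma \ref{parity} holds for $w_\infty^C$.
\end{lemma}
\begin{proof}
For CTL we have $(D+\frac12)^\sharp=-(D+\frac12)$, so $\iota$ intertwines the two anti-involutions. It extends to formal operators and preserves the order and the leading coefficient. It also preserves $\Tr$, because the coefficient of $D^{-1}$ in $(D+\frac12)^j$ is $\delta_{j,-1}$. This proves the first statement.

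For $iH\in w_\infty^C$ with $m\geq2$ and $h_m>0$, it follows that $m$ is odd and that $\Tr H^{k/m}=0$ for even $k$. Since $\iota$ adds $\frac m2h_m$ to $h_{m-1}$, we now have $\av(h_{m-1}/h_m)=m/2$, which is real. Lemma \ref{normal}(iii) gives the second statement.
\end{proof}

\begin{theorem}\label{ctl}
For the CTL hierarchy the following hold.
\begin{enumerate}
\item[(i)] An integral curve of $\pa_{A,B}$ passes through every $U\in\sG$ if and only if $A,B\in\sI^C$. The symmetry is then complete, with the unique flow $e^{tA}Ue^{-tB}$. If exactly one of $A,B$ lies in $\sI^C$, there is no integral curve.
\item[(ii)] The maximal real Lie algebras of complete symmetries are the images under $\iota\times\iota$ of those in Theorem \ref{sub}.
\item[(iii)] Every additional symmetry is a sum of three complete ones, and $\pa_{D+1/2,0}$ is not a sum of two.
\item[(iv)] The conclusion of Theorem \ref{trans} holds for every $U\in\sG$ and every formal solution, with no sign condition.
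\end{enumerate}
\end{theorem}
\begin{proof}
Lemma \ref{normal} does not involve $Q$. The proofs of Proposition \ref{suff}, Lemma \ref{nec} and Theorem \ref{main} depend on the type only through Lemma \ref{parity} and through the reflection used to build $Z_0$. The former is supplied by Lemma \ref{shift}, and the latter is now $n\mapsto-1-n$. This proves (i). Statements (ii) and (iii) follow from (i) by applying $\iota$ to Theorems \ref{sub} and \ref{three}.

For (iv), take $\Omega=\{-\rho-1,\dots,\rho\}$ in the proof of Theorem \ref{trans}, and replace the factor $iD$ in (\ref{interp}) by $i(D+\frac12)$. The relation $\Phi^\sharp=\Phi^{-1}$ now defines $Sp(2\rho+2,\mathbb C)$. This group is connected, so no condition on determinants arises. Its compact form has a simple Lie algebra, so the last step of the proof applies unchanged.
\end{proof}

\section{Conclusions and Discussions}
Theorems \ref{main} and \ref{ctl} decide, for every additional symmetry of the BTL and CTL hierarchies, whether it generates a flow on $\sG$. By Theorem \ref{sub}, neither $w_\infty^B$ nor $w_\infty^C$, nor any real form of them, integrates to a group action on $\sG$ by admissible flows. Theorems \ref{three} and \ref{trans} show that the complete flows are nevertheless plentiful. They span the whole algebra, and the orbit of the vacuum $U=1$ already realizes every finite jet of Lax operators. In particular, the class $\sG$ is dense among all formal solutions in the sense of finite jets.

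The nonexistence statements refer to this class. They do not exclude flows that move the spectral circle, such as the rescaling $e^{tD}$ of formal solutions, or flows that lose derivatives. When the leading coefficient has zeros, a classification of the flows that lose derivatives remains open. It would also be interesting to describe the central extension through which the group generated by the complete flows acts on the $\tau$ functions.

\begin{thebibliography}{99}
\bibitem{UT} K. Ueno and K. Takasaki, Toda lattice hierarchy, Adv. Stud. Pure Math. 4 (1984), 1-95.
\bibitem{CTH} J. Cheng, K. Tian and J. He, The additional symmetries for the BTL and CTL hierarchies, arXiv:1105.3771.
\bibitem{OS} A. Yu. Orlov and E. I. Schulman, Additional symmetries for integrable equations and conformal algebra representation, Lett. Math. Phys. 12 (1986), 171-179.
\bibitem{ASM} M. Adler, T. Shiota and P. van Moerbeke, A Lax representation for the vertex operator and the central extension, Comm. Math. Phys. 171 (1995), 547-588.
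\bibitem{NTT} T. Nakatsu, K. Takasaki and S. Tsujimaru, Quantum and classical aspects of deformed $c=1$ strings, arXiv:hep-th/9501038.
\bibitem{CH} J. Cheng and J. He, Squared eigenfunction symmetries for the BTL and CTL hierarchies, arXiv:1302.3070.
\bibitem{WL} N. Wang and C. Li, Quantum torus algebras and B(C) type Toda systems, arXiv:1705.02050.
\bibitem{Wu} C.-Z. Wu, From additional symmetries to linearization of Virasoro symmetries, Physica D 249 (2013), 25-37.
\bibitem{CW} L. Chang and C.-Z. Wu, Tau function of the CKP hierarchy and non-linearizable Virasoro symmetries, Nonlinearity 26 (2013), 2577-2596.
\bibitem{FGW} Z. Feng, L. Geng and C.-Z. Wu, Additional symmetries of the KP-mKP hierarchy and Virasoro constraints to the Burgers-KdV hierarchy, arXiv:2603.01354.
\bibitem{GWZC} W. Guan, S. Wang, B. Zhang and J. Cheng, The transformations of the mToda hierarchy in tau functions, arXiv:2608.24185.
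\bibitem{SW} G. Segal and G. Wilson, Loop groups and equations of KdV type, Publ. Math. IH\'ES 61 (1985), 5-65.
\bibitem{PS} A. Pressley and G. Segal, {\it Loop Groups}, Oxford University Press, 1986.
\bibitem{GO} P. G. Grinevich and A. Yu. Orlov, Virasoro action on Riemann surfaces, Grassmannians, $\det\bar\pa_j$ and Segal-Wilson $\tau$-function, in {\it Problems of Modern Quantum Field Theory}, Springer, 1989.
\bibitem{OW} A. Yu. Orlov and P. Winternitz, $P_\infty$ algebra of KP, free fermions and 2-cocycle in the Lie algebra of pseudodifferential operators, arXiv:solv-int/9701008.
\bibitem{OSch} A. Yu. Orlov and D. M. Scherbin, Hypergeometric solutions of soliton equations, Theoret. Math. Phys. 128 (2001), 906-926.
\bibitem{Roz} G. V. Rozenblum, Near-similarity of operators and the spectral asymptotic behavior of pseudodifferential operators on the circle, Tr. Mosk. Mat. Obs. 36 (1978), 59-84.
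\bibitem{Chi} H. Chihara, The initial value problem for Schr\"odinger equations on the torus, Int. Math. Res. Not. (2002), 789-820.
\bibitem{Miz} R. Mizuhara, The initial value problem for third and fourth order dispersive equations in one space dimension, Funkcial. Ekvac. 49 (2006), 1-38.
\bibitem{TT} T. Tanaka and K. Tsugawa, Well-posedness and parabolic smoothing effect for higher order Schr\"odinger type equations with constant coefficients, arXiv:2009.01049.
\bibitem{Kim} T. Kim, Strict condition for the $L^2$-wellposedness of fifth and sixth order dispersive equations, arXiv:2410.15104.
\bibitem{CG} W. Craig and J. Goodman, Linear dispersive equations of Airy type, J. Differential Equations 87 (1990), 38-61.
\bibitem{JO} I.-J. Jeong and S.-J. Oh, Illposedness for dispersive equations: degenerate dispersion and Takeuchi-Mizohata condition, arXiv:2308.15408.
\bibitem{Adler} M. Adler, On a trace functional for formal pseudo-differential operators and the symplectic structure of the Korteweg-de Vries type equations, Invent. Math. 50 (1979), 219-248.
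\bibitem{AL} E. Anders\'en and L. Lempert, On the group of holomorphic automorphisms of $\mathbb C^n$, Invent. Math. 110 (1992), 371-388.
\bibitem{KWY} V. G. Kac, W. Wang and C. H. Yan, Quasifinite representations of classical Lie subalgebras of $W_{1+\infty}$, Adv. Math. 139 (1998), 56-140.
\end{thebibliography}
\end{document}
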